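\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\g{\gamma}
\def\1{\mathbf{1}}
\def\cG{\mathcal{G}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\no{\noindent}

\begin{document}

\title{\bf A mean field approximation for the minimax regret quantiles of oblivious adversarial bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax high-probability regret of the $K$-armed bandit against an oblivious adversary, with its leading constant. When $(\log T)^{16}\le K\le T/(\log T)^{16}$, the minimax probability that the regret after $T$ rounds exceeds $x\sqrt{KT}$ converges to $e^{-2x^2}$, for every $x>0$. In the same range, the minimax expected regret is at most $(1+o(1))\sqrt{KT/2}$, half the best bound in the literature. Our policy is a system of $K$ interacting particles. An oblivious adversary acts on the law of a particle without seeing its position, so its problem is posed on Wasserstein space. The proof combines test functions that are affine in the measure, used in mean along trajectories, with a quantitative propagation of chaos result.
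\end{abstract}

\no{\bf MSC2020.} 68Q32, 62L05, 60K35, 60J80.

\vspace{3mm}
\no{\bf Keywords.} Adversarial bandits, minimax regret, Wasserstein space, propagation of chaos.

\section{Introduction}

Ever since Auer, Cesa-Bianchi, Freund \& Schapire \cite{ACFS} formulated the adversarial bandit, its minimax regret has been a benchmark for learning under partial feedback. In each of $T$ rounds, a learner plays one of $K$ arms and sees the reward of that arm only. The rewards lie in $[0,1]$ and are fixed in advance by an oblivious adversary. The minimax expected regret is at least $\sqrt{KT}/20$ by \cite{ACFS}, and Audibert \& Bubeck \cite{AB} showed that this is the right order. The upper bound was lowered to $\sqrt{8KT}$ by Bubeck \& Cesa-Bianchi \cite{BC}, then to $\sqrt{2KT}$ by Lattimore \& Szepesv\'ari \cite{LS}; see Zimmert \& Lattimore \cite{ZL} for an efficient policy. With full information, the optimal constant has been known since Cesa-Bianchi et al.\ \cite{CB97}.

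For the regret that can be guaranteed with probability $1-\beta$, the policies of \cite{ACFS} and Neu \cite{Neu} achieve the order $\sqrt{KT\log(K/\beta)}$, and \cite{AB} removes the dependence on $\log K$ against oblivious adversaries. Gerchinovitz \& Lattimore \cite{GL} prove a lower bound of order $\sqrt{KT\log(1/\beta)}$. These bounds differ at least by constant factors, and to our knowledge the sharp constant has remained open. The kind of adversary matters here: one who reacts to the learner can force a regret of order $\sqrt{KT\log K}$ with constant probability, see Bacchiocchi, Cesari \& Colomboni \cite{BCC}.

Our mean field viewpoint follows Talbi \cite{Talbi}, who adapts the scheme of Barles \& Souganidis \cite{BS} to pass from symmetric $N$-dimensional equations to equations on Wasserstein space, with the viscosity solutions of Wu \& Zhang \cite{WZ}. He tests against functions that are affine in the measure, called semijets, compares them with the solution only in mean along trajectories, and controls those trajectories by a propagation of chaos result. His theorem does not cover our discrete system, but parts of our proof resemble these steps. PDE methods for bandits with a fixed number of arms appear in Kobzar \& Kohn \cite{KK} and in Bayraktar, Ekren \& Zhang \cite{BEZ}; the latter work on a Wasserstein space of beliefs.

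We show that the minimax $(1-\beta)$-quantile of the regret equals
\[
\Big(1+O\big(1/\log T\big)\Big)\sqrt{\tfrac12\,KT\log(1/\beta)},
\]
uniformly for $T^{-1/2}\le\beta\le\beta_0<1$, when $(\log T)^{16}\le K\le T/(\log T)^{16}$. This range contains $T=K^a$ for every $a>1$, as well as horizons up to $\exp(K^{1/16})$. As an application, the minimax expected regret lies asymptotically between $\frac12\sqrt{KT}$ and $\frac1{\sqrt2}\sqrt{KT}$. We do not determine this last constant exactly, and we do not treat fixed $K$.

The main work is the upper bound. Standard analyses rely on a potential that decreases from every state, whatever the adversary does next. Our test function depends on the future rewards and is only compared in mean, which is how we profit from obliviousness. The policy borrows several known devices: birth-and-death sampling with immigration (Ivanova et al.\ \cite{IRDF}), betting only a surplus over a default policy (Wu et al.\ \cite{WSLS}), centered rewards \cite{ZL}, and noisy thresholds from differential privacy (Dwork \& Roth \cite{DR}). The lower bounds follow the usual change of measure, in the form given by Garivier, M\'enard \& Stoltz \cite{GMS}.

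Section \ref{s-eq} sets up the problem and its mean field equation. Section \ref{s-approx} defines the policy and states the main results, which Section \ref{s-exp} applies to the expected regret. They are proved in Section \ref{s-proof}, using the propagation of chaos result of Section \ref{s-chaos} and two lemmas from the appendix.

\vspace{2mm}
\no{\bf Notations.} We write $[K]:=\{1,\dots,K\}$, $\langle\mu,f\rangle:=\int f\,d\mu$ and
\[
L:=\log T,\qquad \g:=1/L,\qquad S:=\sqrt{KT}.
\]
The letter $C$ denotes constants that may change from line to line. They depend only on the numbers $\beta_0$ and $\rho_0$ fixed in the statements, and $T$ is always larger than such a constant. We use Freedman's inequality \cite{Fre} in the following form. If a martingale $M$ starts at $0$, has increments bounded by $c$, and has conditional variances summing to at most $v$, then
\begin{equation}\label{freedman}
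\P\Big(\max_{t\le T}|M_t|\ge\sqrt{2vL}+cL\Big)\le 2/T.
\end{equation}

\section{The bandit problem and its equation on Wasserstein space}\label{s-eq}

\subsection{Minimax regret}

A \emph{table} is an array $g=(g_{t,j})\in[0,1]^{T\times K}$. A \emph{policy} chooses the arm $a_t\in[K]$ from $(a_s,g_{s,a_s})_{s<t}$ and its own randomization. Its regret is
\[
R_T:=\max_{j\in[K]}\sum_{t=1}^T g_{t,j}-\sum_{t=1}^T g_{t,a_t}.
\]
The minimax quantile and the minimax expected regret are
\[
\cQ_{K,T}(\beta):=\inf\Big\{q:\ \text{some policy satisfies }\sup_g\P(R_T>q)\le\beta\Big\},\qquad
\cR_{K,T}:=\inf_{\rm policy}\ \sup_g\ \E[R_T].
\]
Given a table, we fix a best arm $\star$, which is deterministic, and set $z_{t,j}:=g_{t,j}-\frac12\in[-\frac12,\frac12]$. The following condition is in force throughout. We have not optimized the exponent.

\begin{assum}\label{range}
$L^{16}\le K\le T/L^{16}$.
\end{assum}

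\subsection{The mean field equation}

The rest of this section is motivation, and is not used in the proofs. Give an arm a wealth $W\ge0$ and a subsidy $r$ per round, and play it with probability $AW$. Credit it with its reward and charge it a price for each play. If its mean reward exceeds the price by $\theta_t$, then $W$ is approximately a Feller diffusion with immigration:
\[
dW_t=(r+A\theta_tW_t)\,dt+\tfrac12\sqrt{AW_t}\,dB_t,\qquad W_0=0.
\]
Since wealth stays nonnegative, $K$ such arms cost the learner at most $rKT$ relative to the price. The question is how large the lead $X_t:=\int_0^t\theta_s\,ds$ of an arm can become while its wealth remains small.

An oblivious adversary chooses a deterministic $\theta$, and thus controls the law $\mu_t$ of $W_t$. Its dynamic programming equation, for a function $u(t,X,\mu)$, is
\begin{equation}\label{pde}
-\partial_tu-\sup_\theta\Big\{\theta\,\partial_Xu+\Big\langle\mu,\ (r+A\theta x)\,\partial_x\frac{\delta u}{\delta\mu}+\frac{Ax}{8}\,\partial^2_{xx}\frac{\delta u}{\delta\mu}\Big\rangle\Big\}=0.
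\end{equation}
The supremum is outside the integral. For an adversary who sees $W$, it would be inside.

\subsection{Semijets}

Consider the affine test functions $\mu\mapsto\langle\mu,e^{-\psi x}\rangle$. Given $\theta$, solve $\dot\psi=-A\theta\psi+\frac A8\psi^2$ backward from a time $t$. The classical computation for branching processes with immigration \cite{KW} gives
\begin{equation}\label{laplace}
\langle\mu_t,e^{-\psi_tx}\rangle=\exp\Big(-r\int_0^t\psi_s\,ds\Big)=\Big(\frac{\psi_0}{\psi_t}\Big)^{8r/A}e^{-8rX_t}.
\end{equation}
When $A$ is much larger than $r$, an arm with lead $X$ is therefore still poor with probability about $e^{-8rX}$. This suggests $\P(R_T>rKT+X)\lesssim e^{-8rX}$, and the choice $rKT=X=xS/2$ gives $e^{-2x^2}$.

The difficulty is that the $K$ arms must share one play per round. The price must then depend on their wealths, so that $\theta$ is no longer deterministic.

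\section{Finite-dimensional approximation}\label{s-approx}

\subsection{The approximating particle system}

The policy depends on a parameter $\rho\in[\rho_0,L]$, where $\rho_0>0$ is fixed. Set
\[
r:=\frac\rho S,\quad A:=\frac{L^2}S,\quad \e:=L^{-3},\quad w:=4L^2,\quad \Delta:=\frac S{L^5},\quad N:=\lceil6L^7\rceil,\quad \eta:=\frac1{LS},
\]
and
\[
h(D):=\min\big\{1,\ T^{2(D-1+4\e)/\e}\big\}.
\]
Assumption \ref{range} gives $\sqrt K\ge L^8$ and $\sqrt{T/K}\ge L^8$, hence $S\ge L^{24}$ and
\begin{equation}\label{par}
\begin{gathered}
r\le A\le\e^2,\qquad KAw\le\e,\qquad A\Delta=\e,\qquad \Delta\ge2/\e,\\
6L^2S\le N\Delta\le7L^2S,\qquad L^2\sqrt T+AT/\e^2+AN\Delta^2\le C\g S.
\end{gathered}
\end{equation}

Each arm $j$ is \emph{ordinary}, \emph{promoted} or \emph{retired}, and has a wealth $W_{t,j}$ and a side account $Y_{t,j}$. Initially all arms are ordinary and $W_{0,j}=Y_{0,j}=0$. The policy also keeps a distribution $\pi_t$ on $[K]$, called the \emph{pilot}, with $\pi_1$ uniform. Round $t$ consists of five steps.

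\begin{enumerate}
\item Set $p_{t,j}:=A(W_{t-1,j}+w)$ if $j$ is not retired, and $p_{t,j}:=0$ otherwise. Let $D_t:=\sum_jp_{t,j}$. The round is a \emph{trial} of arm $j$ with probability $p_{t,j}$, a \emph{pilot round} with probability $\e$, and a \emph{default round} otherwise. In a trial of $j$, play $a_t=j$. In the other two cases, draw $a_t$ from $\pi_t$. Let $\chi_{t,j}$ and $\chi_{t,0}$ be the indicators of a trial of $j$ and of a pilot round.

\item If fewer than $N$ raises have occurred, \emph{raise} with probability $h(D_t)$, using an independent coin. Let $I_t$ be the indicator of a raise. The \emph{price} is
\[
b_t:=\e^{-1}\chi_{t,0}\,z_{t,a_t}+\Delta I_t.
\]

\item The profit of arm $j$ is $\xi_{t,j}:=\chi_{t,j}z_{t,j}-p_{t,j}b_t$. If $j$ is not retired, set
\[
W_{t,j}:=W_{t-1,j}+\frac{W_{t-1,j}}{W_{t-1,j}+w}\,\xi_{t,j}+r_{t,j},\qquad
Y_{t,j}:=Y_{t-1,j}+\frac{w}{W_{t-1,j}+w}\,\xi_{t,j}.
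\]
The subsidy $r_{t,j}$ is $r$ for an ordinary arm and $2A$ for a promoted one. The accounts of retired arms do not change.

\item Promote every ordinary arm with $W_{t,j}\ge4AT$, and subtract a fee $2AT$ from its wealth. Retire every arm with $Y_{t,j}\le-\g rT$. After the $N$-th raise, retire all arms.

\item In a pilot round, divide the weight $\pi_{t,a_t}$ by $1+\eta(1-g_{t,a_t})/(\e\pi_{t,a_t})$ and renormalize, to obtain $\tilde\pi_t$. In other rounds, $\tilde\pi_t:=\pi_t$. Set $\pi_{t+1,j}:=(1-\frac1T)\tilde\pi_{t,j}+\frac1{KT}$.
\end{enumerate}

Only the reward of the played arm is used, and a round takes $O(K)$ operations. For an arm that is not retired, Step 3 reads
\begin{equation}\label{dyn}
W_{t,j}=W_{t-1,j}\,(1+u_{t,j}-Ab_t)+r_{t,j},\qquad u_{t,j}:=\frac{\chi_{t,j}z_{t,j}}{W_{t-1,j}+w}.
\end{equation}
Since $|u_{t,j}|\le1/(2w)$ and $A|b_t|\le2\e$, we have $|u_{t,j}-Ab_t|\le\frac14$. In particular, wealths are nonnegative. The next lemma shows that the probabilities in Step 1 are admissible.

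\begin{lem}\label{feasible}
$D_t\le1-3\e$ for all $t\le T+1$.
\end{lem}

\begin{proof}
We have $D_1=KAw\le\e$. Assume the bound at time $t$, and let $\Sigma$ be the sum of $AW_{t-1,j}$ over the arms that are not retired, so that $D_t-\e\le\Sigma\le1$. At most one arm is tried, and Step 4 can only decrease the demand $D$. Hence, by \eqref{dyn},
\[
D_{t+1}-D_t\le A\big(\tfrac12-b_t\Sigma+2KA\big)\le A\big(\e^{-1}-\Delta I_t\Sigma\big).
\]
If $D_t<1-4\e$, we conclude from $A/\e\le\e$. Otherwise, fewer than $N$ raises have occurred and $h(D_t)=1$. Then $I_t=1$ and $\Sigma\ge\frac12$, so $D_{t+1}\le D_t$.
\end{proof}

\begin{rem}
The raises keep the demand below capacity, and their randomization hides the contribution of any single ordinary arm. A rich arm cannot be hidden; promotion gives it a subsidy large enough to protect it from any price process. The term $w$ keeps the relative jumps of $W$ small, and $Y$ records what this costs. The pilot, a variant of implicit exploration \cite{Neu} with fixed share \cite{HW}, ensures that the best arm is no longer a threat once it is retired.
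\end{rem}

\subsection{Main results}

\begin{thm}\label{main}
Fix $\beta_0\in(0,1)$ and let Assumption \ref{range} hold. For $T$ large and all $\beta\in[T^{-1/2},\beta_0]$,
\[
\left|\frac{\cQ_{K,T}(\beta)}{\sqrt{\frac12KT\log(1/\beta)}}-1\right|\le\frac C{\log T}.
\]
Consequently, for every $x>0$, as $T\to\infty$ under Assumption \ref{range},
\[
\inf_{\rm policy}\ \sup_g\ \P\big(R_T>x\sqrt{KT}\big)\longrightarrow e^{-2x^2}.
\]
\end{thm}

We deduce it from two one-sided estimates, proved in Section \ref{s-proof}.

\begin{thm}\label{half}
Let Assumption \ref{range} hold and $T$ be large.

\no{\rm(i)} For all $\rho\in[\rho_0,L]$, all tables and all $y\ge0$, the above policy satisfies
\[
\P\Big(R_T>\big((1+2\g)\rho+y+C\g\big)S\Big)\le(1+C\g)\exp\Big(-\frac{8\rho y}{1+C\g}\Big)+\frac CT.
\]
{\rm(ii)} For every policy and every $\beta\in[T^{-1/2},\beta_0]$, there is a table for which
\[
\P\Big(R_T\ge(1-C\g)\sqrt{\tfrac12\log(1/\beta)}\;S\Big)>\beta.
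\]
\end{thm}

\section{Application to the expected regret}\label{s-exp}

\begin{prop}\label{expected}
Let Assumption \ref{range} hold and $T$ be large. Then
\[
\Big(\frac12-\frac C{\log T}\Big)\sqrt{KT}\ \le\ \cR_{K,T}\ \le\ \Big(\frac1{\sqrt2}+\frac C{\log T}\Big)\sqrt{KT}.
\]
\end{prop}

\begin{proof}
Take $\rho=1/\sqrt8$. Since $R_T\le T$, integrating Theorem \ref{half} (i) over $y\in[0,T/S]$ gives
\[
\E[R_T]\le\Big(\rho+\frac1{8\rho}+C\g\Big)S+C,
\]
and $\rho+1/(8\rho)=1/\sqrt2$.

For the lower bound, use the random tables of Lemma \ref{info} with $d_t:=\frac12\sqrt{K/(T-t+1)}$ for $t\le(1-\g)T$, and $d_t:=0$ afterwards. Then $d_t^2\le L^{-15}$, and for $t\le(1-\g)T$,
\[
\frac1K\sum_{s<t}\frac{2d_s^2}{1-d_s^2}\le\frac12\log\frac T{T-t+1}+\g.
\]
The lemma, applied to $E_i=\{a_t\ne i\}$, gives $\frac1K\sum_i\P_i(a_t\ne i)\ge e^{-2\g}\sqrt{(T-t+1)/T}$. Therefore
\[
\frac1K\sum_i\E_i[R_T]\ge\sum_td_t\,\frac1K\sum_i\P_i(a_t\ne i)\ge\frac{e^{-2\g}}2\,\lfloor(1-\g)T\rfloor\sqrt{K/T}.
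\]
The left-hand side is an average over deterministic tables, so it is at most $\sup_g\E[R_T]$.
\end{proof}

\section{Proof of the main results}\label{s-proof}

\no{\bf Proof of Theorem \ref{main}} (given Theorem \ref{half}).
Let $\lambda:=\log(1/\beta)\in[\log(1/\beta_0),L/2]$. With $C$ the constant of Theorem \ref{half} (i), take
\[
\rho:=\sqrt{\lambda/8},\qquad y:=\frac{(1+C\g)\big(\lambda+(C+2)\g\big)}{8\rho}.
\]
The probability in (i) is at most $\beta e^{-2\g}+C/T\le\beta$. As $y=(1+O(\g))\rho$ and $2\rho=\sqrt{\lambda/2}$, this gives the upper bound on $\cQ_{K,T}(\beta)$. The lower bound is (ii).

Now fix $x>0$ and $\beta\in(0,1)$. If $\beta>e^{-2x^2}$, then $\cQ_{K,T}(\beta)<xS$ for large $T$, so the minimax probability is at most $\beta$. If $\beta<e^{-2x^2}$, then $\cQ_{K,T}(\beta)>xS$ for large $T$, so it is at least $\beta$. \qed

\subsection{The upper bound}

Fix a table. The mean reward of the pilot, and the lead of the best arm over the price, are
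\[
\bar z_t:=\sum_j\pi_{t,j}z_{t,j},\qquad X_t:=\sum_{s\le t}\big(z_{s,\star}-\bar z_s-\Delta I_s\big).
\]
Let $\tau$ be the first round at the end of which $\star$ is promoted or retired, with $\tau:=T$ if there is none. We omit the index $\star$ from $W,Y,u,z$ and $\chi$. The core of the argument is the following discrete form of \eqref{laplace}.

\begin{lem}\label{core}
For all $y\ge0$,
\[
\P\Big(\max_{t\le\tau}X_t>(y+C\g)S\Big)\le(1+C\g)\exp\Big(-\frac{8\rho y}{1+C\g}\Big)+\frac CT.
\]
\end{lem}

\no{\bf Proof of Theorem \ref{half} (i)} (given Lemma \ref{core}).
Each of the three steps below holds outside an event of probability at most $C/T$.

\vspace{1mm}
\no{\bf Step 1:} We show that
\begin{equation}\label{account}
R_T\le X_T+(1+2\g)\rho S+C\g S.
\end{equation}
Define
\[
M_t:=\sum_{s\le t}\Big(z_{s,a_s}-\sum_{j\in[K]}\chi_{s,j}z_{s,j}+D_s\,\e^{-1}\chi_{s,0}z_{s,a_s}-\bar z_s\Big).
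\]
Given the past, the first two terms together have mean $(1-D_s)\bar z_s$, and the third has mean $D_s\bar z_s$. So $M$ is a martingale. Its increments are bounded by $1/\e$ and have conditional variance at most $C/\e$. By \eqref{freedman} and \eqref{par}, $|M_T|\le CL^2\sqrt T\le C\g S$. The definitions of $\xi$, $X$ and $M$ give the identity
\begin{equation}\label{identity}
R_T=X_T+\Delta\sum_t(1-D_t)I_t-\sum_j\sum_t\xi_{t,j}-M_T.
\end{equation}

Since $h(D)\le T^{-2}$ for $D\le1-5\e$, all raises occur when $D_t>1-5\e$, except with probability $1/T$. The second term of \eqref{identity} is then at most $5\e N\Delta\le35\g S$.

For each arm, $\sum_t\xi_{t,j}$ equals $W_{T,j}+Y_{T,j}$, minus its subsidies, plus its fee if it was promoted. The fee covers all subsidies received after promotion, and $W_{T,j}\ge0$. Moreover $Y_{T,j}\ge-2\g rT$, because the increments of $Y_{\cdot,j}$ are bounded by $1\le\g rT$. Hence $\sum_t\xi_{t,j}\ge-(1+2\g)rT$. As $KrT=\rho S$, this proves \eqref{account}.

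\vspace{1mm}
\no{\bf Step 2:} We show that $X_T\le0$ if $\star$ is ever retired. We work on the event of Lemma \ref{pilot}. If $N$ raises occur, then $X_T\le6L^2S-N\Delta\le0$.

It remains to treat retirement at a time $s$ with $Y_s\le-\g rT$. Until retirement, $Y_t-AwX_t$ is a martingale, with increments
\[
\frac{w\,\chi_tz_t}{W_{t-1}+w}-Awz_t-Aw\big(\e^{-1}\chi_{t,0}z_{t,a_t}-\bar z_t\big).
\]
They are bounded by $1$ and have conditional variance at most $Aw$. Since $AwT=4L^4\sqrt{T/K}$ and $(T/K)^{1/4}\ge L^4$, inequality \eqref{freedman} bounds this martingale by
\[
\sqrt{2AwTL}+L\le CL^{-3/2}\sqrt{T/K}\le\tfrac12\g rT.
\]
Therefore
\[
X_s\le-\frac{\g rT}{2Aw}=-\frac{\rho T}{8L^5}\le-\frac{\rho_0}8L^3S\le-6L^2S,
\]
and Lemma \ref{pilot} gives $X_T\le X_s+6L^2S\le0$.

\vspace{1mm}
\no{\bf Step 3:} We show that $X_T\le X_\tau+C\g S$ if $\star$ is promoted and never retired. Consider a round $t>\tau$ at the start of which $\star$ is not retired. Let $\E_t$ be the expectation given the first $t-1$ rounds and $I_t$. Put
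\[
x:=u_t-Ab_t,\qquad v:=2A/W_{t-1},\qquad m:=\E_t[x]=A(X_t-X_{t-1}),
\]
so that $W_t=W_{t-1}(1+v+x)$ and $|x|,|m|\le\frac14$. As $\E_t[u_t^2]\le A/(4W_{t-1})=v/8$, we have
\[
2\E_t[x^2]\le v/2+c_t,\qquad\text{where } c_t:=2A^2\big(\e^{-1}+4\Delta^2I_t\big).
\]
Apply $(1+x')^{-1}\le1-x'+2x'^2$ to $x'=x/(1+v)$. This gives
\[
\E_t\Big[\frac{W_{t-1}}{W_t}\Big]\le\frac{1-m+|m|v+v/2+c_t}{1+v}\le1-m+c_t\le e^{-m+c_t},
\]
where the middle inequality uses $|m|+\frac12\le1-m$. Thus
\[
\frac{W_\tau}{W_t}\exp\Big(A(X_t-X_\tau)-\sum_{\tau<s\le t}c_s\Big),\qquad t\ge\tau,
\]
stopped at retirement, is a positive supermartingale that starts at $1$. Its terminal value is at most $T$, except with probability $1/T$. We have $W_\tau\ge2AT\ge1$, and $W_T\le1/A\le T$ by Lemma \ref{feasible}. Also $\sum_sc_s\le CA\g S$ by \eqref{par}. Hence $X_T-X_\tau\le2L/A+C\g S\le C\g S$.

\vspace{1mm}
If $\star$ is neither promoted nor retired, then $\tau=T$. Since $X_0=0$, we have in all cases $X_T\le\max_{0\le t\le\tau}X_t+C\g S$. We conclude by \eqref{account} and Lemma \ref{core}. \qed

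\vspace{3mm}
\no{\bf Proof of Lemma \ref{core}.}
Let $\bar y:=y+C_1\g$, where $C_1$ is a large constant, and let $\sigma$ be the first $t$ with $X_t>\bar yS$, or $\infty$ if there is none. We use the measure $\P^\circ$, the filtration $(\cG_t)$ and the weights $\omega_t$ of Proposition \ref{chaos}. Summing part (i) of that proposition over the disjoint events $\{\sigma=t\le\tau\}$, we get
\begin{equation}\label{transfer}
\P(\sigma\le\tau)\le(1+C\g)\,\P^\circ(\sigma\le\tau).
\end{equation}

Set $\alpha_t:=\omega_tz_t-b_t$. Under $\P^\circ$, the processes $\Omega_t:=\sum_{s\le t}(\omega_s-1)$ and $\sum_{s\le t}\alpha_s-X_t$ are $(\cG_t)$-martingales. Their increments are bounded by $1/\e$ and have conditional variance at most $C/\e$. By \eqref{freedman}, there is $\Gamma\in\cG_T$ with $\P^\circ(\Gamma^c)\le4/T$ on which
\begin{equation}\label{good}
|\Omega_t|+\Big|\sum_{s\le t}\alpha_s-X_t\Big|\le CL^2\sqrt T\qquad\text{for all }t\le T.
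\end{equation}
We now condition on $\cG_T$ and work on $\Gamma\cap\{\sigma\le T\}$. The quantities $\sigma$, $\omega_t$, $b_t$ and $X_t$ are then fixed.

\vspace{1mm}
\no{\bf Step 1:} We construct the semijet. Set $\psi_\sigma:=\g/(AT)\le1$ and, for $t=\sigma,\dots,1$,
\[
\psi_{t-1}:=\psi_t\,(1+A\alpha_t-\kappa_t),\qquad \kappa_t:=\frac{1+\g}8\,A\,(\omega_t+\g)\,\psi_t.
\]
We claim that $0<\psi_t\le16L^4$ for all $t\le\sigma$. Note that $\alpha_t\le1/\e$ and $A|\alpha_t|\le2\e$. If the claim holds at $t$, then $\kappa_t\le4L^9/S\le\g/2$, so that
\begin{equation}\label{onesided}
0<\psi_{t-1}\le(1+A/\e)\,\psi_t\le2\psi_t.
\end{equation}
If moreover $\psi_t\ge8L^4=8/(\e\g)$, then $\kappa_t\ge A/\e$ and $\psi_{t-1}\le\psi_t$. The claim follows by backward induction.

\vspace{1mm}
\no{\bf Step 2:} We bound $\Psi:=\sum_{t=1}^\sigma\psi_t$ from below. Using $\log(1+a)\ge a-a^2$ for $|a|\le\frac12$, and $2\kappa_t^2\le\g\kappa_t$,
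\[
2L\ge\log\frac{\psi_0}{\psi_\sigma}\ge A\sum_{t\le\sigma}\alpha_t-2A^2\sum_{t\le\sigma}\alpha_t^2-(1+\g)\sum_{t\le\sigma}\kappa_t.
\]
By \eqref{par}, $A\sum_t\alpha_t^2\le2AT/\e^2+2AN\Delta^2\le C\g S$. Dividing by $A$ and using \eqref{good},
\begin{equation}\label{lead}
\bar yS\le X_\sigma\le\frac{(1+\g)^2}8\sum_{t\le\sigma}(\omega_t+\g)\psi_t+C\g S.
\end{equation}

We next remove the weights. By \eqref{onesided},
\[
\sum_{t=1}^{\sigma-1}|\psi_t-\psi_{t+1}|=2\sum_{t=1}^{\sigma-1}(\psi_t-\psi_{t+1})^+-(\psi_1-\psi_\sigma)\le\frac{2A}\e\Psi+1.
\]
Summation by parts and \eqref{good} then give
\[
\sum_{t\le\sigma}(\omega_t-1)\psi_t=\Omega_\sigma\psi_\sigma+\sum_{t=1}^{\sigma-1}\Omega_t(\psi_t-\psi_{t+1})\le CL^2\sqrt T\Big(1+\frac A\e\Psi\Big)\le C\g(S+\Psi),
\]
because $L^2\sqrt T\,A/\e=L^7/\sqrt K\le\g$. Insert this in \eqref{lead}. For $C_1$ large enough,
\begin{equation}\label{hazard}
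r\Psi\ge\frac{8\rho y}{1+C\g}.
\end{equation}

\vspace{1mm}
\no{\bf Step 3:} We test in mean along the trajectory of $\star$. In this step, $W_\tau$ denotes the wealth before any fee is subtracted. Let $f_t:=\1_{\{t\le\tau\}}e^{-\psi_tW_t}$, so that $f_0=1$. Let $\E^\circ_t$ be the expectation given $\cG_T$ and the first $t-1$ rounds. We claim that
\begin{equation}\label{onestep}
\E_t^\circ[f_t]\le e^{-r\psi_t}f_{t-1}+T^{-2},\qquad1\le t\le\sigma.
\end{equation}
The event $\{t\le\tau\}$ is known after round $t-1$. On this event, write $W:=W_{t-1}$ and $\psi:=\psi_t$.

If $\psi W>\g w=4L$, then $W_t\ge W/2$ gives $f_t\le T^{-2}$. Otherwise, $a:=\psi Wz_t/(W+w)$ satisfies $|a|\le\g/2$, so $e^{-a}-1\le-a+\frac{1+\g}2a^2$. Also $(W+w)a^2\le\psi^2W/4$. By Proposition \ref{chaos} (ii), arm $\star$ is tried with conditional probability $A(W+w)\omega_t$. Thus, by \eqref{dyn},
\begin{align*}
\E^\circ_t\big[e^{-\psi W_t}\big]&=e^{-r\psi-\psi W(1-Ab_t)}\Big(1+A(W+w)\,\omega_t\,(e^{-a}-1)\Big)\\
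&\le\exp\Big(-r\psi-\psi W\Big(1+A\alpha_t-\frac{1+\g}8A\omega_t\psi\Big)\Big)\le e^{-r\psi}\,e^{-\psi_{t-1}W}.
\end{align*}
This proves \eqref{onestep}. Iterating, $\E^\circ[f_\sigma\mid\cG_T]\le e^{-r\Psi}+1/T$.

On $\{\sigma\le\tau\}$ we have $W_{\sigma-1}<4AT$, hence $W_\sigma\le6AT$ and $f_\sigma\ge e^{-6\g}$. Therefore
\[
\P^\circ(\sigma\le\tau\mid\cG_T)\le e^{6\g}\big(e^{-r\Psi}+1/T\big)\qquad\text{on }\Gamma\cap\{\sigma\le T\}.
\]
The lemma follows from \eqref{hazard}, \eqref{transfer} and $\P^\circ(\Gamma^c)\le4/T$. \qed

\subsection{The lower bound}

\no{\bf Proof of Theorem \ref{half} (ii).}
Let $\lambda:=\log(1/\beta)$, and define $d>0$ by $2d^2T/K=\lambda-4\g$. Then $d^2\le L^{-15}$, and
\[
\frac TK\,\frac{2d^2}{1-d^2}\le\lambda-3\g.
\]
Let $E_i$ be the event that arm $i$ is played at most $\g T$ times. At most $L$ of these events fail simultaneously. Lemma \ref{info}, with $d_t\equiv d$, therefore gives an arm $i$ with $\P_i(E_i)\ge e^{2\g}\beta$.

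Under $\P_i$, the sums of $g_{t,i}-g_{t,a_t}-d\,\1_{\{a_t\ne i\}}$ form a martingale whose increments lie in predictable intervals of length $2$. By the Azuma--Hoeffding inequality, its terminal value is at least $-\sqrt{2TL}$, except with probability $1/T$. Hence
\[
\P_i\Big(R_T\ge(1-\g)dT-\sqrt{2TL}\Big)\ge e^{2\g}\beta-1/T>\beta.
\]
Since $\P_i$ is a mixture over tables, some table satisfies the same strict inequality. We conclude from $dT=\sqrt{(\lambda-4\g)/2}\;S$ and $\sqrt{2TL}\le\g S$. \qed

\section{A propagation of chaos result}\label{s-chaos}

We now show that, as long as the best arm is ordinary, it evolves as if the price were chosen independently of its own randomness. The estimate holds for the law of the whole trajectory, and places no regularity condition on the table.

Let $D_t^\circ:=D_t-p_{t,\star}$. Let $\P^\circ$ be the law of the system obtained from the policy by two changes: the raise probability $h(D_t)$ is replaced with $h(D_t^\circ)$, and $\star$ is retired at time $\tau$. The proof of Lemma \ref{feasible}, with sums over $j\ne\star$, gives $D_t^\circ\le1-3\e$ under $\P^\circ$. For $t\le\tau$ we also have
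\begin{equation}\label{small}
p_{t,\star}\le A(4AT+w)\le8L^4/K\le\e.
\end{equation}
So $\P^\circ$ is well defined. This system is used only in the analysis.

\begin{prop}\label{chaos}
{\rm(i)} If $E\subset\{t\le\tau\}$ is determined by the first $t$ rounds, then $\P(E)\le(1+C\g)\P^\circ(E)$.

\no{\rm(ii)} The law $\P^\circ$ can be realized on a space carrying a filtration $(\cG_t)$ and weights $\omega_t\in[0,\frac1{2\e}]$ with the following properties. The processes $\omega_t$, $b_t$, $I_t$ and $\pi_{t+1}$ are $(\cG_t)$-adapted, and
\[
\E^\circ[\omega_t\mid\cG_{t-1}]=1,\qquad\E^\circ[b_t-\Delta I_t\mid\cG_{t-1}]=\bar z_t.
\]
Given $\cG_T$ and the first $t-1$ rounds, arm $\star$ is tried in round $t$ with probability $p_{t,\star}\,\omega_t$.
\end{prop}

\begin{proof}
(i) Fix a possible record of the first $t$ rounds, consisting of their types, the arms played and the raises, for which $t\le\tau$. Along this record, the two systems have the same state at the start of each round. Their transition probabilities differ only in the raises.

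Since $h$ is nondecreasing and $D^\circ_s\le D_s$, a round without a raise is at most as likely under $\P$ as under $\P^\circ$. A round with a raise contributes the ratio
\[
h(D_s)/h(D_s^\circ)\le T^{2p_{s,\star}/\e}.
\]
There are at most $N\le7L^7$ raises. By \eqref{small}, the likelihood ratio of the record is at most $\exp(112L^{15}/K)\le1+C\g$. Summing over the records in $E$ proves (i).

(ii) Take four independent sequences of independent uniform variables. In round $t$, the first variable selects a pilot round with probability $\e$, a trial of $j\ne\star$ with probability $p_{t,j}$, or a \emph{free} round with the remaining probability $1-\e-D_t^\circ\ge2\e$. The second draws an arm from $\pi_t$, which is played in pilot and default rounds. The third decides the raise, with probability $h(D_t^\circ)$ if fewer than $N$ raises have occurred. The fourth turns a free round into a trial of $\star$ with probability $p_{t,\star}/(1-\e-D^\circ_t)$, and into a default round otherwise. This construction has law $\P^\circ$.

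Let $\cG_t$ be generated by the first three sequences up to time $t$, and set
\[
\omega_t:=\frac{\1_{\{\text{round $t$ is free}\}}}{1-\e-D_t^\circ}.
\]
The pilot, the price and the arms $j\ne\star$ are updated in the same way in a trial of $\star$ and in a default round, and the raises do not involve $W_{\cdot,\star}$. By induction on $t$, all of them are $(\cG_t)$-adapted. The two conditional means follow from the construction. The last assertion holds because the fourth sequence is independent of $\cG_T$.
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lem}\label{pilot}
With probability at least $1-1/T$, the policy satisfies
\[
\sum_{t=s+1}^T(z_{t,\star}-\bar z_t)\le6L^2S\qquad\text{for all }0\le s<T.
\]
\end{lem}

\begin{proof}
Fix $t$, omit it from the notation, and condition on the past. Let $\ell_j:=1-g_j\in[0,1]$. Let $q_j:=\eta\ell_j/(\e\pi_j)$ if the round is a pilot round with $a_t=j$, and $q_j:=0$ otherwise. Then
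\[
\tilde\pi_j=\frac{\pi_j}{(1+q_j)Z},\qquad Z:=\sum_i\frac{\pi_i}{1+q_i}\le1.
\]
We have $\E[q_\star]=\eta\ell_\star$ and
\[
\E[1-Z]=\sum_i\eta\ell_i\pi_i\,\frac{\e\pi_i}{\e\pi_i+\eta\ell_i}\ge\eta\sum_i\pi_i\ell_i-\frac{K\eta^2}\e.
\]
Hence
\[
\E[\pi_\star/\tilde\pi_\star]\le\E[Z]+\E[q_\star]\le\exp\big(-\eta(z_\star-\bar z)+K\eta^2/\e\big).
\]
Iterate this from time $s+1$, using $\pi_{t+1,\star}\ge(1-\frac1T)\tilde\pi_{t,\star}$ and $\frac1{KT}\le\pi_{t,\star}\le1$. As $TK\eta^2/\e=L$,
\[
\E\Big[\exp\Big(\eta\sum_{t>s}(z_{t,\star}-\bar z_t)\Big)\Big]\le KT\,\Big(1-\frac1T\Big)^{-T}e^{L}\le4T^3.
\]
Since $6L/\eta=6L^2S$, Markov's inequality and a union bound over $s$ finish the proof.
\end{proof}

\begin{lem}\label{info}
Fix a policy and $d_1,\dots,d_T\in[0,\frac12]$. Under $\P_0$, let the rewards $g_{s,j}$ be independent Bernoulli variables with mean $(1-d_s)/2$. Define $\P_i$ in the same way, except that arm $i$ has mean $(1+d_s)/2$. Let $E_1,\dots,E_K$ be events determined by $a_1,\dots,a_t$, with $\sum_i\P_0(E_i^c)\le L$. If
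\[
\frac1K\sum_{s<t}\frac{2d_s^2}{1-d_s^2}\le\ell\le L,
\]
then $\frac1K\sum_i\P_i(E_i)\ge e^{-\ell-\g}$.
\end{lem}

\begin{proof}
Let ${\rm kl}$ denote the relative entropy between Bernoulli laws. Set $a:=\frac1K\sum_i\P_0(E_i)\ge1-L/K$ and $b:=\frac1K\sum_i\P_i(E_i)$. By joint convexity, data processing and the chain rule,
\[
{\rm kl}(a,b)\le\frac1K\sum_i\sum_{s<t}\P_0(a_s=i)\,d_s\log\frac{1+d_s}{1-d_s}\le\frac1K\sum_{s<t}\frac{2d_s^2}{1-d_s^2}\le\ell.
\]
On the other hand, ${\rm kl}(a,b)\ge a\log(1/b)-{\rm Ent}(a)$, and the binary entropy satisfies ${\rm Ent}(a)\le2L^2/K$. Thus $\log(1/b)\le\ell+CL^2/K\le\ell+\g$.
\end{proof}

\end{document}
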